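# The optimal number of electrodes for uniqueness and Lipschitz stability in Electrical Impedance Tomography

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harrach (2019 Inverse Problems 35 024005) proved that a conductivity in an $n$-dimensional space of piecewise analytic functions is determined, with Lipschitz stability, by sufficiently many electrodes in the Complete Electrode Model. We determine how many electrodes are needed when their shapes may be chosen. For piecewise constant conductivities on any polyhedral partition of a Lipschitz polyhedron, a stable system of $M$ electrodes exists if and only if $M(M-1)/2\ge n$. For piecewise analytic conductivities, an open and dense set of systems is stable once $M(M-1)/2>2n$. The electrodes may lie in an arbitrarily small boundary part, and the conductivity need not be known near the boundary. Corresponding results hold for the continuum model.

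## 1. Introduction

Electrical Impedance Tomography (EIT) aims to recover the coefficient $\sigma$ in
$$\nabla\cdot(\sigma\nabla u)=0\quad\text{in }\Omega\subset\mathbb R^d$$
from currents and voltages on a boundary part $\Sigma$. In the continuum model, the data are the local Neumann-to-Dirichlet operator $\Lambda(\sigma)$. In the Complete Electrode Model (CEM) [18], one attaches electrodes $E=(E_1,\dots,E_M)$ with contact impedance $z>0$ and records the map $R_E(\sigma)$ from electrode currents to electrode voltages.

Suppose that $\sigma$ lies in a known space $V$ of dimension $n$ and obeys known bounds $0<a\le\sigma\le b$. We ask for the smallest $M$ that permits an estimate
$$\|R_E(\sigma)-R_E(\tau)\|\ge c\,\|\sigma-\tau\|,\qquad c>0. \tag{1}$$
Since $R_E(\sigma)$ is a symmetric operator on a space of dimension $M-1$, it is necessary that
$$M(M-1)/2\ge n. \tag{2}$$

Our main result is that (2) is also sufficient for piecewise constant conductivities on polyhedral partitions, cf. Theorem 3.1. For example, 32 suitably shaped electrodes determine 496 voxel values, whatever the bounds $a,b$ and however small $\Sigma$ is.

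For piecewise analytic conductivities on smooth domains, and for two further classes, we show that
$$M=\lceil 2\sqrt n\,\rceil+1$$
electrodes suffice. Any system of this size satisfies (1) after a modification of arbitrarily small area. One electrode more than (2) demands already identifies all conductivities outside a set of arbitrarily small measure, cf. Theorem 3.2. Moreover, every sufficiently fine standard array can be wired into $\lceil 2\sqrt n\,\rceil+1$ groups without losing (1), cf. Theorem 3.3.

These results have three limitations. First, we control neither the constant $c$ nor the complexity of the electrode shapes. Second, our electrodes can be taken connected for $d\ge3$, but for $d=2$ each consists of finitely many arcs that are wired together. Remark 3.4 shows that point electrodes cannot achieve our bounds. Third, outside the polyhedral piecewise constant case, a factor of about $\sqrt2$ remains between (2) and the number of electrodes for which we prove (1) for all $\sigma,\tau$.

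We now describe earlier work and the ideas that we take from it. Lechleiter and Rieder [16] proved linearized uniqueness for sufficiently many electrodes. Harrach [9] proved (1) for fine arrays spread over the whole boundary and piecewise analytic conductivities that are known near the boundary, with no bound on $M$. Theorem 3.3 contains this result. See [4] for a general finite-measurement framework, and [5] for a computable criterion in a Robin problem.

The best electrode count known to us is due to Alberti, Aroua, Felisi and Santacesaria [1]. For conductivities known near an analytic boundary, they need on the order of $(\log C)^{d-1}$ electrodes, where $C$ is the full-data stability constant. For a class of $n$ smooth bumps in three dimensions this gives $O(n^{29/6})$ electrodes, and they leave the optimal dependence on $n$ open. Theorem 3.2 covers that class and gives the optimal order $n^{1/2}$. Unlike ours, their electrodes are explicit and their constants are controlled.

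In the continuum model, $2n+1$ random scalar measurements suffice [2, 3], and a single generic current determines piecewise polynomial conductivities [11]. The papers [3, 11] combine a Whitney-type dimension count with the infinite rank of $\Lambda(\sigma)-\Lambda(\tau)$. Theorem 2.2 adapts that idea to symmetric matrices of measurements.

To get from $2n+1$ down to $n$, we construct localized potentials [7] that work for all unknown conductivities at once. Such simultaneous localization was used for the fractional Schrödinger equation in [12], and in [10] to recover $n$ Robin coefficients from $n$ measurements. In our problem the potentials must pass through the unknown medium. We achieve this by combining the classical method of images with Runge approximation along a path, as in Ikehata's probe method [15]. The path is chosen so that none of its reflections reaches the cells under consideration.

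Section 2 treats the continuum model. We state the results in subsection 2.1, prove the generic one in subsection 2.2, construct the localized potentials in subsections 2.3 and 2.4, and prove the sharp count in subsection 2.5. Section 3 treats the CEM, with results in subsection 3.1, tools in subsection 3.2 and proofs in subsection 3.3.

## 2. The number of currents in the continuum model

### 2.1. Setting and main results

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded Lipschitz domain, and let $\Sigma\subseteq\partial\Omega$ be nonempty and relatively open. We write $\langle\cdot,\cdot\rangle$ for the scalar product of $L^2(\Sigma)$, and $L^2_\diamond(\Sigma)$ for the subspace of functions with zero mean. For $\sigma\in L^\infty_+(\Omega)$, i.e. with positive essential infimum, and $g\in L^2_\diamond(\Sigma)$, let $u_\sigma^g\in H^1(\Omega)$ be the solution of
$$\int_\Omega\sigma\nabla u_\sigma^g\cdot\nabla w\,dx=\int_\Sigma gw\,ds\quad\text{for all }w\in H^1(\Omega)$$
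with zero mean on $\Sigma$. The operator $\Lambda(\sigma)g=u^g_\sigma|_\Sigma$ is self-adjoint and depends smoothly on $\sigma$. The variational formulation gives
$$\begin{aligned}\langle(\Lambda(\sigma)-\Lambda(\tau))g,h\rangle&=\int_\Omega(\tau-\sigma)\nabla u^g_\sigma\cdot\nabla u^h_\tau\,dx,\\ \langle(\Lambda'(\sigma)\kappa)g,h\rangle&=-\int_\Omega\kappa\,\nabla u^g_\sigma\cdot\nabla u^h_\sigma\,dx.\end{aligned}\tag{3}$$

Fix a subspace $V\subset L^\infty(\Omega)$ of dimension $n\ge1$ and numbers $0<a<b$, and put
$$V_+=V\cap L^\infty_+(\Omega),\qquad \mathcal F=\{\sigma\in V:\ a\le\sigma\le b\}.$$
We assume that the compact convex set $\mathcal F$ has interior points in $V$. If $V_+\neq\emptyset$, this can be arranged by enlarging $[a,b]$.

A map $A$ from $\mathcal F$ to a normed space is called **stable** if, for some $c>0$,
$$\|A(\sigma)-A(\tau)\|\ge c\|\sigma-\tau\|_{L^\infty(\Omega)}\quad\text{for all }\sigma,\tau\in\mathcal F.$$
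It is called **$\varepsilon$-stable** if such an estimate holds for all $\sigma\in\mathcal F'$ and $\tau\in\mathcal F$, where $\mathcal F'\subseteq \mathcal F$ is compact and $\mathcal F\setminus\mathcal F'$ has Lebesgue measure less than $\varepsilon$ in $V$.

We work under one of two assumptions. Given finitely many hyperplanes, called *walls*, we call the components of their complement *cells*.

**(P)** There are finitely many walls such that $\overline\Omega$ is a union of closed cells and all functions in $V$ are constant on each cell in $\Omega$.

**(R)** For all $\sigma\ne\tau$ in $V_+$ and all $0\ne\kappa\in V$, the operators $\Lambda(\sigma)-\Lambda(\tau)$ and $\Lambda'(\sigma)\kappa$ have infinite rank.

Assumption (P) covers every finite polyhedral partition of a Lipschitz polyhedron, convex or not: take as walls the hyperplanes of all facets. Assumption (R) holds in each of the following cases.

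1. $\partial\Omega$ is smooth and $V$ consists of piecewise analytic functions in the sense of [9, Def. 2.1]. This is the setting of [9], see Lemma 2.3 below.
2. $V$ consists of functions that are piecewise polynomial on finite polyhedral subdivisions [11, Lemma 3].
3. $d\ge3$, $\partial\Omega$ is $C^{1,1}$, $\Sigma=\partial\Omega$ and $V\subset W^{2,\infty}(\Omega)$ [3, Prop. 6.7].

For $g=(g_1,\dots,g_k)\in L^2_\diamond(\Sigma)^k$, we measure the symmetric matrix
$$\Lambda_g(\sigma)=\big(\langle\Lambda(\sigma)g_l,g_m\rangle\big)_{l,m=1}^k\in\mathrm{Sym}_k,\qquad N:=\dim\mathrm{Sym}_k=k(k+1)/2.$$

**Theorem 2.1.** *Assume (P). There exists $g\in L^2_\diamond(\Sigma)^k$ for which $\Lambda_g$ is stable if and only if $N\ge n$.*

**Theorem 2.2.** *Assume (R). If $N>2n$, then $\Lambda_g$ is stable for all $g$ in an open dense subset of $L^2_\diamond(\Sigma)^k$. If $N>n$, the same is true of $\varepsilon$-stability, for each $\varepsilon>0$.*

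The proofs are given in subsections 2.5 and 2.2, respectively.

### 2.2. Infinite rank and proof of Theorem 2.2

We first verify (R) in the setting of [9]. For piecewise polynomials, compare [11, Lemma 3].

**Lemma 2.3.** *If $\partial\Omega$ is smooth and $V$ consists of piecewise analytic functions, then (R) holds.*

*Proof.* Call a relatively open set $O\subseteq\overline\Omega$ *accessible* if it meets $\Sigma$ and $O\cap\Omega$ is connected. We use three known facts, see [13] and [9, Lemmas 2.6–2.8].

- For $0\ne\kappa\in V$, after a possible change of sign, there are an accessible set $O$ and a ball $B\subset O\cap\Omega$ with $\kappa\ge0$ on $O$ and $\operatorname{ess\,inf}_B\kappa>0$.
- For $\tau\in V_+$, an accessible set $O$ and a ball $B\subset O\cap\Omega$, there is a sequence of currents along which $\int_B|\nabla u_\tau^g|^2\to\infty$ and $\int_{\Omega\setminus O}|\nabla u_\tau^g|^2\to0$.
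- $\langle(\Lambda(\sigma)-\Lambda(\tau))g,g\rangle\ge\int_\Omega(\tau-\sigma)|\nabla u_\tau^g|^2$ for all $\sigma,\tau\in V_+$.

Take $O,B$ from the first fact, and disjoint closed balls $B_1,\dots,B_r\subset B$. Removing such balls from $O$ leaves it accessible. Hence there are currents $g_1,\dots,g_r$ such that $\int|\nabla u_\tau^{g_l}|^2$ equals one over $B_l$ and is arbitrarily small over $\Omega\setminus O$ and the other balls. The form $\int_\Omega\kappa|\nabla u^g_\tau|^2$ is then positive definite on their $r$-dimensional span.

As $r$ is arbitrary, $\Lambda'(\tau)\kappa$ has infinite rank. The third fact, with $\kappa=\tau-\sigma$ and with $\sigma,\tau$ interchanged if necessary, gives the same for $\Lambda(\sigma)-\Lambda(\tau)$. $\square$

The next lemma is stated abstractly because we will also apply it to a Robin problem.

**Lemma 2.4.** *Let $H$ be a real Hilbert space with dense subspace $H_0$. Let $A$ be a smooth map from $V_+$ to the bounded self-adjoint operators on $H$ that satisfies (R) in place of $\Lambda$. Define $A_g$ like $\Lambda_g$. For every $g\in H^k$ there is a finite-dimensional subspace $G\subset H_0$ such that, for almost all $x\in G^k$, the map $A_{g+x}$ is stable if $N>2n$, and $\varepsilon$-stable for all $\varepsilon>0$ if $N>n$.*

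*Proof.* Fix a Euclidean norm $|\cdot|$ on $V$. The triples $p=(\sigma,\kappa,t)$ with $|\kappa|=1$, $t\in\mathbb R$ and $\sigma,\sigma+t\kappa\in V_+$ form a manifold of dimension $2n$. Those with $\sigma,\sigma+t\kappa\in\mathcal F$ form a compact subset $Q$. The symmetric bilinear forms
$$B_p(f,h)=\int_0^1\langle(A'(\sigma+st\kappa)\kappa)f,h\rangle\,ds$$
depend smoothly on $p$. They have infinite rank, since $tB_p$ is the form of $A(\sigma+t\kappa)-A(\sigma)$. By compactness, there are a finite-dimensional $G\subset H_0$ and an open set $\mathcal O\supset Q$ such that $B_p$ has rank at least $2n+k$ on $G\times G$ for all $p\in\mathcal O$.

We claim that, for almost all $x\in G^k$, the functionals $B_p(g_l+x_l,\cdot)|_G$, $l=1,\dots,k$, are linearly independent for every $p\in\mathcal O$. A dependence with coefficient vector $\xi\in\mathbb S^{k-1}$ imposes at least $2n+k$ independent affine conditions on $x$, whereas $(p,\xi)$ has only $2n+k-1$ dimensions. So the dependent triples $(p,\xi,x)$ lie in countably many manifolds of dimension less than $\dim G^k$. Their projection to $G^k$ is a null set, which proves the claim.

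Now put $\Psi(p,x)=(B_p(g_l+x_l,g_m+x_m))_{l,m}$. On the open set where the functionals are independent, $\partial_x\Psi$ maps onto $\mathrm{Sym}_k$. By the parametric transversality theorem, zero is a regular value of $\Psi(\cdot,x)$ on $\mathcal O$ for almost every $x$. The zero set $Z$ of $\Psi(\cdot,x)$ is then a manifold of dimension $2n-N$.

If $N>2n$, then $Z$ is empty. Thus $\|\Psi(\cdot,x)\|$ has a positive minimum on $Q$, which gives stability. If $N>n$, the $\sigma$-components of the points of $Z\cap Q$ form a compact null set in $V$. For any compact $\mathcal F'\subseteq\mathcal F$ that avoids this set, the minimum over $\{p\in Q:\sigma\in\mathcal F'\}$ is positive. This gives $\varepsilon$-stability. $\square$

*Proof of Theorem 2.2.* Lemma 2.4 gives density. By (3), the Lipschitz constant of $\Lambda_g-\Lambda_{g'}$ on $\mathcal F$ tends to zero as $g'\to g$. This gives openness. $\square$

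### 2.3. Paths and their reflections

This subsection is purely geometric. To allow an induction on the dimension, let $X$ be $\mathbb R^q$ or the sphere $\mathbb S^q$, $q\ge1$, with finitely many walls. On the sphere, walls are great hyperspheres. Cells and their closures are convex: any two of their points are joined within them by a shortest geodesic.

Let $D$ be a nonempty union of closed cells. We call $D$ **solid** if it is compact and connected and its tangent cone at every point has connected interior. Under (P), the set $\overline\Omega$ is solid, because $\Omega$ is a Lipschitz domain.

A *polygon* is a path made of finitely many geodesic segments, of length less than $\pi$ on the sphere. Constant paths are allowed. Let $s_H$ be the reflection in the wall $H$. A polygon $\gamma$ is **generic** if, for every $w$ in the countable group generated by the $s_H$, the polygon $w\gamma$ has no vertex on a wall and no point on two walls. Endpoints count as vertices. Any polygon can be made generic by moving its vertices arbitrarily little, one after the other, since at each step only a null set of positions is excluded.

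A **branch** of a generic polygon $\gamma$ in $D$ is a path $\beta(t)=w(t)\gamma(t)$ in $D$ of the following kind. The isometry $w(t)$ is piecewise constant and initially the identity. It may change only when $\beta$ is on a wall $H$, and then from $w$ to $s_Hw$. Thus at each wall a branch either crosses or bounces, and at $\partial D$ it must bounce. We call a branch **reflected** if it bounces at least once. All branches have the same speed as $\gamma$.

The following finiteness argument goes back to Sinai's work on billiards [17].

**Lemma 2.5.** *Let $D$ be compact, or let $X=\mathbb R^q$ and all walls contain the origin. Then a generic polygon has finitely many branches, and every initial part of a branch extends to a branch. Under small moves of the vertices, the branches vary continuously and keep their sequences of cells.*

*Proof.* It suffices to bound the number of wall hits along one segment, since all hits are transversal and involve a single wall. The spherical case reduces to the Euclidean one by replacing arcs with chords.

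Suppose first that the walls have a common point. We show that the number of hits is bounded in terms of the walls alone, by induction on the codimension of their intersection. A single wall is hit at most once. Otherwise, project along the intersection, so that it becomes $\{0\}$. The radial projection of a branch to the unit sphere has the same length as that of the segment, which is less than $\pi$. It therefore splits into a bounded number of arcs, each so short that the walls it meets have a common point on the sphere. The induction hypothesis applies to each arc.

For general walls and compact $D$, cut the segment into pieces so short that the walls met by any path of that length in $D$ have a common point. $\square$

**Lemma 2.6.** *Let $D$ be solid and let $C_0$ be a cell of $D$.*

*(a) For every nonempty closed $K\subseteq D$ there are $\eta>0$ and generic polygons $\gamma_i$ in $D$, starting in $C_0$, whose endpoints converge to a point of $K$ and whose reflected branches all keep distance at least $\eta$ from $K$.*

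*(b) For every nonempty set $S$ of cells of $D$ there is a generic polygon in $D$ that starts in $C_0$, ends in a cell of $S$, and has no reflected branch that meets a cell of $S$.*

*Proof.* We use induction on $q$.

*Local form of the induction hypothesis.* Let $e\in D$. Let $T$ be the tangent cone of $D$ at $e$, equipped with the walls through $e$, and let $L$ be the set of unit vectors in $T$. We identify a small ball around $e$ with a ball in the tangent space, by translation or by central projection. This respects segments, the walls through $e$ and the reflections in them.

For $q\ge2$, the set $L\subseteq\mathbb S^{q-1}$ is solid. Indeed, it is connected because the interior of $T$ is, and the product of any of its tangent cones with a line is a tangent cone of $D$ at a point near $e$. Applying the induction hypothesis to $L$ and replacing arcs with chords, we obtain:

$(*)$ Assertion (b) holds for $T$. Assertion (a) holds for $T$ and closed sets $K\subseteq L$, with polygons that end at unit vectors, if the distance bound is required only at the endpoints of the reflected branches.

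For $q=1$, the cone $T$ is a line or a half-line. Then $(*)$ holds with a constant path or the segment between $-1$ and $1$. This starts the induction.

*Proof of (a).* Let $\phi(x)$ be the length of a shortest path in $D$ from $x$ to $K$. This function is continuous, and along a path in $D$ it changes by at most the length of the path. Fix $x_0\in C_0$. Call $e\in D$ *reached* if there are $\eta>0$ and generic polygons $\gamma_i$ in $D$ such that

- their starting points tend to $x_0$ and their endpoints tend to $e$;
- their lengths tend to $\phi(x_0)-\phi(e)$;
- $\phi\ge\phi(e)+\eta$ at the endpoints of all their reflected branches.

The point $x_0$ is reached by constant paths. Suppose that $e$ is reached and $\phi(e)>0$. We construct a reached point $e'$ with $\phi(e')<\phi(e)$, passing to subsequences as needed.

We may assume that all $\gamma_i$ end in one cell $C$. Choose $0<r<\phi(e)$ so small that the closed ball of radius $r$ around $e$ meets only walls through $e$. For $\omega\in L$, let $x(\omega)$ be the point at distance $r$ from $e$ in direction $\omega$. Then $\phi(x(\omega))\ge\phi(e)-r$, with equality on a nonempty closed set $K'\subseteq L$.

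Apply $(*)$ to $K'$. We obtain polygons $\lambda_i$ in $T$ that start in the cone of $C$ and end at unit vectors $\omega_i\to\omega\in K'$. By compactness, there is $\eta'>0$ such that the endpoints $\omega'$ of all their reflected branches satisfy
$$\phi(x(\omega'))\ge\phi(e)-r+\eta'. \tag{4}$$
We may assume that all $x(\omega_i)$ lie in one cell $C'$. Let $e'$ minimize $\phi$ on the nonempty compact set
$$Y=\{y\in\overline{C'}:\ \phi(x(\omega))-\phi(y)=\operatorname{dist}(x(\omega),y)\}.$$

Choose $\delta_i>0$ such that $\delta_i\lambda_i$ has length less than $1/i$ and stays within $1/i$ of $e$. Extend $\gamma_i$ by four pieces:

1. a segment in $C$ to the starting point of $\delta_i\lambda_i$;
2. the polygon $\delta_i\lambda_i$;
3. the radial segment to $x(\omega_i)$;
4. a shortest path in $C'$ to a point within $1/i$ of $e'$.

Move the new vertices slightly to make the polygon generic. By Lemma 2.5 applied in $T$, we can do this so that the branches of pieces 2 and 3 change only by $o(1)$. The added length is
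$$r+\operatorname{dist}(x(\omega),e')+o(1)=\phi(e)-\phi(e')+o(1).$$
Hence a branch that already bounced during $\gamma_i$ ends where $\phi\ge\phi(e')+\eta-o(1)$.

Any other reflected branch first bounces on piece 2, because the other three pieces meet no wall. Reflections in walls through $e$ preserve the distance to $e$. So at the end of piece 3 this branch is within $o(1)$ of a point $x(\omega')$ satisfying (4). It therefore ends where
$$\phi\ge\phi(e)-r+\eta'-\operatorname{dist}(x(\omega),e')-o(1)=\phi(e')+\eta'-o(1).$$
Thus $e'$ is reached.

We repeat this step as long as $\phi>0$. Every point $y$ obtained later is joined to $x(\omega)$ by a path in $D$ of length $\phi(x(\omega))-\phi(y)$, and has $\phi(y)<\phi(e')$. If $y$ lay in $\overline{C'}$, convexity would give $y\in Y$, contrary to the choice of $e'$. So no cell serves as $C'$ twice, and after finitely many steps a point of $K$ is reached.

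For the corresponding polygons, consider a point on a reflected branch with remaining length $s$. Comparison with the starting point gives $\phi\ge s-o(1)$ there, and comparison with the endpoint gives $\phi\ge\eta-s$. Hence $\phi\ge\eta/3$ on all reflected branches for large $i$. Since $\phi$ is uniformly continuous and vanishes on $K$, this proves (a).

*Proof of (b).* Apply (a) to the union $K$ of the closures of the cells in $S$. Let $e\in K$ be the limit of the endpoints, and assume that all $\gamma_i$ end in one cell $C$. Let $S'$ be the nonempty set of cones of those cells of $S$ whose closure contains $e$. By $(*)$, there is a generic polygon $\lambda$ in $T$ from the cone of $C$ to a member of $S'$ whose reflected branches avoid $S'$.

For large $i$ and small $\delta$, extend $\gamma_i$ by a segment in $C$ and by $\delta\lambda$, adding a length less than $\eta$. Make the result generic as before. Branches that bounced during $\gamma_i$ cannot reach $K$. The other reflected branches avoid $S$ by the choice of $\lambda$. $\square$

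### 2.4. Uniformly localized potentials

In the next lemma, the currents do not depend on the conductivity.

**Lemma 2.7.** *Assume (P), and let $S$ be a nonempty set of cells in $\Omega$. There are a cell $P\in S$ and currents $h_i\in L^2_\diamond(\Sigma)$ such that*
$$\inf_{\sigma\in\mathcal F}\int_P|\nabla u_\sigma^{h_i}|^2\,dx\to\infty,\qquad \sup_{\sigma\in\mathcal F}\int_C|\nabla u_\sigma^{h_i}|^2\,dx\to0\quad\text{for all }C\in S\setminus\{P\}.$$

*Proof.* After rescaling the currents, it suffices to show that the first quantity diverges while the others stay bounded.

*Step 1: the path.* Choose $x_0\in\Sigma$ on exactly one wall, and let $C_0\subseteq\Omega$ be the adjacent cell. Lemma 2.6(b) gives a polygon $\gamma$ with vertices $y_1,\dots,y_\ell$, from $y_1\in C_0$ to a point $y_\ell$ in a cell $P\in S$. Once $\gamma$ is in a cell of $S$, it meets no further wall, since otherwise a reflected branch would have met $S$.

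Choose $y_0\notin\overline\Omega$ just beyond $x_0$ on the line from $y_1$ through $x_0$, and put $I_j=[y_{j-1},y_j]$. We prepend $[x_0,y_1]$ to all branches.

Cut the branches at their vertices and wall hits. Identifying the pieces of branches that agree up to and including that piece, we obtain a finite tree of *legs* with root $[x_0,y_1]$. Each leg has a cell $C$, an isometry $w$ and an index $j$. By convexity and transversality, the leg equals $\overline C\cap w(I_j)$. The only legs whose cell belongs to $S$ are the final legs of the unreflected path, and their cell is $P$.

*Step 2: Runge approximation.* Let $\Phi$ be the fundamental solution of the Laplacian. A *multipole at $y$* is a finite linear combination of derivatives of $\Phi(\cdot-y)$.

Every multipole at $y_j$ is a limit of multipoles at $y_{j-1}$, locally uniformly in $\mathbb R^d\setminus I_j$. To see this, take a measure with compact support in $\mathbb R^d\setminus I_j$ that annihilates all multipoles at $y_{j-1}$. Its Newtonian potential is harmonic near $I_j$ and vanishes to infinite order at $y_{j-1}$. So it vanishes near $y_j$, and the Hahn–Banach theorem gives the claim.

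Put $f_\ell=\Phi(\cdot-y_\ell)$. For each $i\in\mathbb N$, choose successively multipoles $f_{\ell-1},\dots,f_0$ at $y_{\ell-1},\dots,y_0$ with
$$|f_{j-1}(x)-f_j(x)|\le 1/i\quad\text{whenever }|x|\le i\text{ and }\operatorname{dist}(x,I_j)\ge1/i.$$
Fix cutoff functions $\chi_j\in C_c^\infty(\mathbb R^d)$, independent of $i$, with $\chi_j=1$ near $I_j$. Set
$$v_j=\chi_j(f_{j-1}-f_j)\quad(j<\ell),\qquad v_\ell=\chi_\ell f_{\ell-1}.$$
Away from the poles, $\Delta v_j$ is supported in $\operatorname{supp}\nabla\chi_j$. By interior estimates for harmonic functions, it is bounded uniformly in $i$.

We take the cutoffs so narrow that, for every leg, the support of $v_j\circ w^{-1}$ meets $\partial C$ only in small disjoint balls around those endpoints of the leg that lie on walls. Each ball is to meet only one wall, and the ball around $x_0$ is to meet $\partial\Omega$ only in $\Sigma$.

*Step 3: the method of images.* Write $\sigma_C$ for the value of $\sigma$ on $C$. We assign a coefficient $c$ to each leg. The root has $c=1/\sigma_{C_0}$, and $c$ is unchanged at a vertex and at a bounce on $\partial\Omega$. If a leg in $C$ ends on a wall $H$ between $C$ and another cell $C'\subset\Omega$, its crossing and its bouncing successor have the coefficients $c\,t_+$ and $c\,t_-$, where
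$$t_+=\frac{2\sigma_C}{\sigma_C+\sigma_{C'}},\qquad t_-=\frac{\sigma_C-\sigma_{C'}}{\sigma_C+\sigma_{C'}}.$$
All coefficients are bounded uniformly in $\sigma\in\mathcal F$. Along the unreflected path they are also bounded below by a positive constant. Define
$$\tilde u_i=\sum_{\text{legs}}c\;\mathbf 1_C\;v_j\circ w^{-1}.$$

This function has no poles. Indeed, a pole of a summand lies in $\overline C$ only if it is a vertex at which the leg begins or ends, and there the terms $-f_j$ and $f_j$ of two consecutive legs cancel.

Next consider a leg ending on an interior wall $H$, and put $v=v_j\circ w^{-1}$. Near the endpoint, this leg and its two successors contribute $c(v+t_-\,v\circ s_H)$ in $C$ and $c\,t_+v$ in $C'$. Since
$$1+t_-=t_+,\qquad \sigma_C(1-t_-)=\sigma_{C'}t_+,$$
both the potential and the flux are continuous across $H$. At a bounce on $\partial\Omega$, the contribution $c(v+v\circ s_H)$ has zero flux.

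The only remaining boundary flux comes from the root. It equals $\partial_\nu v_1$ on the part of $\Sigma$ in the ball around $x_0$. Call this function, extended by zero, $\tilde h_i$. It does not depend on $\sigma$. We have shown that $\tilde u_i\in H^1(\Omega)$ and
$$\int_\Omega\sigma\nabla\tilde u_i\cdot\nabla\psi\,dx=\int_\Sigma\tilde h_i\psi\,ds+\int_\Omega r_{i,\sigma}\psi\,dx\quad\text{for all }\psi\in H^1(\Omega),$$
with $r_{i,\sigma}$ bounded uniformly in $i$ and $\sigma$.

*Step 4: conclusion.* Taking $\psi=1$ shows that the mean of $\tilde h_i$ on $\Sigma$ is bounded. Subtract this mean to obtain $h_i\in L^2_\diamond(\Sigma)$. The energy estimate then gives
$$\sup_{i,\sigma}\|\nabla(u_\sigma^{h_i}-\tilde u_i)\|_{L^2(\Omega)}<\infty.$$
On the cells of $S\setminus\{P\}$ we have $\tilde u_i=0$.

On $P$, the function $\tilde u_i$ is the product of a coefficient that is bounded below and a function that does not depend on $\sigma$. As $i\to\infty$, the gradient of the latter converges almost everywhere to $\nabla(\chi_\ell\Phi(\cdot-y_\ell))$, which is not in $L^2(P)$. Fatou's lemma completes the proof. $\square$

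### 2.5. Proof of Theorem 2.1

If $N<n$, invariance of domain shows that no continuous map $\mathcal F\to\mathrm{Sym}_k$ is injective. So let $N\ge n$.

Since matrices of rank one span $\mathrm{Sym}_k$, there are $\xi_1,\dots,\xi_n\in\mathbb R^k$ such that the $\xi_j\xi_j^T$ are linearly independent. Put
$$Z_j=\operatorname{span}\{\xi_l\xi_l^T:\ l>j\},\qquad j=0,\dots,n.$$

We define subspaces $W_j\subseteq V$ of dimension $j$, starting from $W_n=V$. Given $W_j$ with $j\ge1$, let $S_j$ be the set of cells on which some element of $W_j$ is nonzero. Let $P_j\in S_j$ be the cell from Lemma 2.7, and set
$$W_{j-1}=\{\kappa\in W_j:\ \kappa|_{P_j}=0\}.$$

For $\sigma,\tau\in\mathcal F$, write $\sigma_s=\sigma+s(\tau-\sigma)$ and
$$D_g(\sigma,\tau)\kappa=\Big(\int_0^1\!\!\int_\Omega\kappa\,\nabla u^{g_l}_{\sigma_s}\cdot\nabla u^{g_m}_{\sigma_s}\,dx\,ds\Big)_{l,m=1}^k.$$
By (3), we have $\Lambda_g(\sigma)-\Lambda_g(\tau)=D_g(\sigma,\tau)(\tau-\sigma)$. We show by induction on $j$ that there are $g\in L^2_\diamond(\Sigma)^k$ and $c>0$ with
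$$\operatorname{dist}\big(D_g(\sigma,\tau)\kappa,\,Z_j\big)\ge c\|\kappa\|\quad\text{for all }\sigma,\tau\in\mathcal F,\ \kappa\in W_j. \tag{5}$$
The case $j=0$ is trivial, and the case $j=n$ is the theorem.

Let $g$ satisfy (5) for $j-1$. Let $h_i$ be the currents from Lemma 2.7 for $S_j$, write $\xi=\xi_j$, and put $g^{(i)}=g+\xi h_i$. Suppose that no $g^{(i)}$ satisfies (5) for $j$. Then there are $\sigma_i,\tau_i\in\mathcal F$ and $\kappa_i\in W_j$ with $\|\kappa_i\|=1$ and
$$\operatorname{dist}\big(D_{g^{(i)}}(\sigma_i,\tau_i)\kappa_i,\,Z_j\big)\to0. \tag{6}$$

Let $\alpha_i$ be the value of $\kappa_i$ on $P_j$. Let $e_i$ be the average of $\int_{P_j}|\nabla u_\sigma^{h_i}|^2$ over $\sigma$ in the segment from $\sigma_i$ to $\tau_i$. Since $\kappa_i$ vanishes outside the cells of $S_j$, Lemma 2.7 and the Cauchy–Schwarz inequality give $e_i\to\infty$ and
$$D_{g^{(i)}}(\sigma_i,\tau_i)\kappa_i=D_g(\sigma_i,\tau_i)\kappa_i+\xi\zeta_i^T+\zeta_i\xi^T+(e_i\alpha_i+o(1))\,\xi\xi^T, \tag{7}$$
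where $\zeta_i\in\mathbb R^k$ satisfies $|\zeta_i|\le C\sqrt{e_i}\,|\alpha_i|+o(1)$.

Apply to (7) a linear functional that vanishes on $Z_j$ and equals one at $\xi\xi^T$. By (6),
$$e_i|\alpha_i|\le C+C\sqrt{e_i}\,|\alpha_i|.$$
Hence $e_i|\alpha_i|$ is bounded, so that $\alpha_i\to0$ and $\zeta_i\to0$. Now (6) and (7) yield
$$\operatorname{dist}\big(D_g(\sigma_i,\tau_i)\kappa_i,\,Z_{j-1}\big)\to0,$$
while $\alpha_i\to0$ means that $\operatorname{dist}(\kappa_i,W_{j-1})\to0$. Since $D_g$ is uniformly bounded and $\|\kappa_i\|=1$, this contradicts (5) for $j-1$. $\square$

## 3. The number of electrodes in the Complete Electrode Model

### 3.1. Setting and main results

We keep $\Omega$, $\Sigma$, $V$ and $\mathcal F$ as in section 2 and fix any contact impedance $z>0$. An **electrode system** is a tuple $E=(E_1,\dots,E_M)$, $M\ge2$, of disjoint measurable subsets of $\Sigma$ with positive area. The distance between two systems is the total area $\sum_m|E_m\triangle E'_m|$ of the symmetric differences.

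We call a system **regular** if the $E_m$ are relatively open, have disjoint closures and have finitely many components. If $d\ge3$ and $\Sigma$ is connected, we also require each $E_m$ to be connected.

Let $\mathbb R^M_\diamond$ denote the vectors with zero sum, and put $\theta_m=\mathbf 1_{E_m}$. For currents $J\in\mathbb R^M_\diamond$, the CEM solution [18] is the unique pair $(u,U)\in H^1(\Omega)\times\mathbb R^M_\diamond$ with
$$\int_\Omega\sigma\nabla u\cdot\nabla w\,dx+\frac1z\sum_{m=1}^M\int_\Sigma\theta_m(u-U_m)(w-W_m)\,ds=J\cdot W \tag{8}$$
for all $(w,W)\in H^1(\Omega)\times\mathbb R^M$. The measurement is the symmetric operator $R_E(\sigma):J\mapsto U$ on $\mathbb R^M_\diamond$.

**Theorem 3.1.** *Assume (P). If $M(M-1)/2\ge n$, there is a regular system $E$ of $M$ electrodes on $\Sigma$ and a constant $c>0$ such that*
$$\|R_E(\sigma)-R_E(\tau)\|\ge c\|\sigma-\tau\|_{L^\infty(\Omega)}\quad\text{for all }\sigma,\tau\in\mathcal F.$$
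*If $M(M-1)/2<n$, then $R_E$ is not injective on $\mathcal F$ for any system of $M$ electrodes. The minimal number of electrodes is therefore $\lceil(1+\sqrt{8n+1})/2\rceil$.*

The second assertion holds for every $V$, without (P).

**Theorem 3.2.** *Assume (R).*

*(a) Let $M(M-1)/2>2n$, for instance $M=\lceil2\sqrt n\,\rceil+1$. Then the systems of $M$ electrodes for which $R_E$ is stable form an open set, and the regular ones among them are dense in the set of all systems.*

*(b) If $M(M-1)/2>n$, the same holds with $\varepsilon$-stability in place of stability, for each $\varepsilon>0$.*

The last theorem starts from a given sequence of arrays. Its hypotheses follow from the first of the two Hyvönen criteria assumed in [9, Theorem 3.1]. Neither the second criterion nor a known boundary layer is needed.

**Theorem 3.3.** *Assume (R), and let $M(M-1)/2>2n$. Let $E^{(i)}$ be electrode systems on $\Sigma$, with any numbers of electrodes, whose largest electrode diameter tends to zero. Suppose that every weak-$*$ accumulation point in $L^\infty(\Sigma)$ of the indicator functions of $\bigcup_mE^{(i)}_m$ has positive essential infimum.*

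*Then there are $c,C>0$ such that, for all large $i$, the electrodes of $E^{(i)}$ can be partitioned into $M$ groups whose unions form a system $\tilde E^{(i)}$ with*
$$c\|\sigma-\tau\|_{L^\infty(\Omega)}\le\|R_{\tilde E^{(i)}}(\sigma)-R_{\tilde E^{(i)}}(\tau)\|\le C\|R_{E^{(i)}}(\sigma)-R_{E^{(i)}}(\tau)\|$$
*for all $\sigma,\tau\in\mathcal F$.*

The three theorems are proved in subsection 3.3.

**Remark 3.4.** Point electrodes [8] can require a number of electrodes that is linear in $n$. Let $\Omega\subset\mathbb C$ be the unit disk. Let $V$ be spanned by the constants and the functions
$$\kappa_p=\mathbf 1_{\{|x|<1/2\}}\operatorname{Re}\big(\bar x^Mp(x)\big),$$
where $p$ is a complex polynomial of degree at most $M$. Then $n=2M+2$.

For point electrodes at $x_1,\dots,x_M$ and $\sigma=1$, the potentials are $\operatorname{Re}f$, with $f'$ a combination of the functions $(x-x_m)^{-1}$. Take $p=\prod_m(x-x_m)$. Then $pf'$ is a polynomial of degree less than $M$. On $\{|x|<1/2\}$ it is therefore orthogonal to $x^Mh'$ for every holomorphic $h$. It follows that
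$$\int_\Omega\kappa_p\,\nabla\operatorname{Re}f\cdot\nabla\operatorname{Re}h\,dx=0$$
for any two such potentials. So, wherever the $M$ points are placed, the linearized data vanish in a nonzero direction of $V$, and Lipschitz stability fails at $\sigma=1$. Invisible perturbations for a fixed set of point electrodes were constructed in [6].

### 3.2. Relaxed electrodes

We admit in (8) all weights from
$$\Theta=\Big\{\theta\in L^\infty(\Sigma)^M:\ \theta_m\ge0,\ \theta_m\not\equiv0,\ \sum_m\theta_m\le1\Big\}.$$
This amounts to variable contact conductances as in [14], except that the electrodes may overlap. For each $\theta\in\Theta$, the form in (8) is coercive on $H^1(\Omega)\times\mathbb R^M_\diamond$, uniformly in $\sigma\in\mathcal F$. We write $R_\theta(\sigma)$ for the measurement and $u^J_\sigma$ for the interior potential. As in (3),
$$(R_\theta(\sigma)-R_\theta(\tau))I\cdot J=\int_\Omega(\tau-\sigma)\nabla u^I_\sigma\cdot\nabla u^J_\tau\,dx. \tag{9}$$

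**Lemma 3.5.** *Let $\theta^{(i)}\to\theta$ weak-$*$ in $\Theta$. Then the solutions of (8) converge in $H^1(\Omega)\times\mathbb R^M$, uniformly for $\sigma\in\mathcal F$ and $|J|\le1$. If $R_\theta$ is stable or $\varepsilon$-stable, so is $R_{\theta^{(i)}}$ for large $i$, with a constant independent of $i$.*

*Proof.* The trace map $H^1(\Omega)\to L^2(\Sigma)$ is compact. Hence, for bounded $(u,U)$ and $(w,W)$, the products $(u-U_m)(w-W_m)$ form a relatively compact subset of $L^1(\Sigma)$. Weak-$*$ convergence is uniform on such sets, so the forms in (8) converge in norm. This gives the convergence of the solutions. By (9), the Lipschitz constant of $R_{\theta^{(i)}}-R_\theta$ on $\mathcal F$ tends to zero. $\square$

**Lemma 3.6.** *Every $\theta\in\Theta$ is a weak-$*$ limit of regular electrode systems.*

*Proof.* Divide $\Sigma$, up to a null set, into finitely many open pieces of small diameter. Since $\sum_m\theta_m\le1$, we can place finitely many disjoint closed coordinate cubes in each piece and label them with $1,\dots,M$, so that the area with label $m$ is arbitrarily close to the integral of $\theta_m$ over the piece. Let $E_m$ be the union of the interiors of the cubes with label $m$. As the diameters and the total error tend to zero, $\mathbf 1_{E_m}\to\theta_m$ weak-$*$.

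Now let $d\ge3$ and let $\Sigma$ be connected. A connected manifold of dimension at least two is not separated by finitely many disjoint trees made of coordinate cubes and arcs. We can thus successively join the cubes of each label into a tree by disjoint Lipschitz arcs that avoid all other cubes. Thickening the arcs to open corridors of arbitrarily small area makes each $E_m$ connected without changing the limit. $\square$

When the sum of the weights is kept fixed, the inverse of $R_\theta$ is governed by a Galerkin matrix of a Robin problem. This allows us to apply Lemma 2.4.

**Lemma 3.7.** *Assume (R) and $M(M-1)/2>2n$. Let $\theta\in\Theta$, and suppose that $\rho=\sum_m\theta_m$ has positive essential infimum. Then arbitrarily close to $\theta$ in $L^\infty(\Sigma)^M$ there is $\theta'\in\Theta$ with $\sum_m\theta'_m=\rho$ for which $R_{\theta'}$ is stable. If $M(M-1)/2>n$, the same holds with $\varepsilon$-stability.*

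*Proof.* Replacing $\theta_m$ by $(1-\delta)\theta_m+\delta\rho/M$ with small $\delta>0$, we may assume that each $\theta_m$ has positive essential infimum. For $f\in L^2(\Sigma)$, let $A(\sigma)f=v^f_\sigma|_\Sigma$, where
$$\int_\Omega\sigma\nabla v^f_\sigma\cdot\nabla w\,dx+\frac1z\int_\Sigma\rho\,v^f_\sigma w\,ds=\int_\Sigma fw\,ds\quad\text{for all }w\in H^1(\Omega).$$
The operator $A(\sigma)$ is self-adjoint, depends smoothly on $\sigma$, and satisfies (3) with $v$ in place of $u$.

For $g\in L^2_\diamond(\Sigma)$, the datum $T_\sigma g=g+z^{-1}\rho\,\Lambda(\sigma)g$ produces $v_\sigma^{T_\sigma g}=u_\sigma^g$. Therefore
$$\Lambda(\sigma)-\Lambda(\tau)=T_\tau^*(A(\sigma)-A(\tau))T_\sigma,\qquad\Lambda'(\sigma)\kappa=T_\sigma^*(A'(\sigma)\kappa)T_\sigma,$$
and $A$ inherits (R).

Apply Lemma 2.4 with $H=L^2(\Sigma)$, $H_0=L^\infty(\Sigma)$, $k=M-1$ and $g=(\theta_1,\dots,\theta_{M-1})$. We obtain $g'=(\theta_1',\dots,\theta'_{M-1})$, arbitrarily close to $g$ in $L^\infty$, such that $A_{g'}$ is stable, respectively $\varepsilon$-stable. With $\theta'_M=\rho-\sum_{m<M}\theta'_m$, we have $\theta'\in\Theta$.

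For $U\in\mathbb R^M_\diamond$ and $f=z^{-1}\sum_mU_m\theta'_m$, the pair $(v^f_\sigma,U)$ solves (8) for $\theta'$ with $J=Y(\sigma)U$, where
$$Y(\sigma)_{lm}=\frac{\delta_{lm}}z\int_\Sigma\theta'_m\,ds-\frac1{z^2}\langle A(\sigma)\theta'_m,\theta'_l\rangle.$$
The matrix $Y(\sigma)$ annihilates constant vectors, equals $R_{\theta'}(\sigma)^{-1}$ on $\mathbb R^M_\diamond$, and is bounded uniformly on $\mathcal F$. Consequently,
$$\|A_{g'}(\sigma)-A_{g'}(\tau)\|\le C\|Y(\sigma)-Y(\tau)\|\le C'\|R_{\theta'}(\sigma)-R_{\theta'}(\tau)\|.\qquad\square$$

### 3.3. Proof of Theorems 3.1–3.3

*Proof of Theorem 3.1.* The symmetric operators on $\mathbb R^M_\diamond$ form a space of dimension $M(M-1)/2$. So the negative assertion follows from invariance of domain.

Let $M(M-1)/2\ge n$. Theorem 2.1 with $k=M-1$ provides $g$ such that $\Lambda_g$ is stable. Stability is an open condition on $g$ by (3), and is unaffected by scaling. We may therefore assume that $\|g_m\|_{L^\infty}<|\Sigma|^{-1}$. Put $g_M=0$ and
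$$p_m=|\Sigma|^{-1}+g_m,\qquad\theta_m=\delta p_m,\qquad m=1,\dots,M.$$
Then $\int_\Sigma p_m\,ds=1$, and $\theta\in\Theta$ for small $\delta>0$.

Write $\bar u_m=\int_\Sigma p_mu\,ds$. Testing (8) with $w=0$ gives $U_m=\bar u_m+zJ_m/\delta$. Inserting this and testing with $W=0$ gives
$$\int_\Omega\sigma\nabla u\cdot\nabla w\,dx+\frac\delta z\sum_m\int_\Sigma p_m(u-\bar u_m)(w-\bar w_m)\,ds=\int_\Sigma g_Jw\,ds,$$
where $g_J=\sum_mJ_mp_m=\sum_{m<M}J_mg_m$.

The second term on the left is a nonnegative form of norm $O(\delta)$ on $H^1(\Omega)/\mathbb R$. Hence $\|\nabla u^J_\sigma-\nabla u^{g_J}_\sigma\|_{L^2}\le C\delta|J|$, uniformly in $\sigma\in\mathcal F$. By (3) and (9),
$$\big|(R_\theta(\sigma)-R_\theta(\tau))I\cdot J-\langle(\Lambda(\sigma)-\Lambda(\tau))g_I,g_J\rangle\big|\le C\delta\,\|\sigma-\tau\|\,|I|\,|J|.$$
The map $J\mapsto(J_1,\dots,J_{M-1})$ is an isomorphism from $\mathbb R^M_\diamond$ to $\mathbb R^{M-1}$, so $R_\theta$ is stable for small $\delta$. Lemmas 3.6 and 3.5 now give a regular system $E$ for which $R_E$ is stable. $\square$

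*Proof of Theorem 3.2.* Convergence of electrode systems implies weak-$*$ convergence of their indicator functions. So openness follows from Lemma 3.5.

For density, let $E$ be any system and $0<\delta<1$. Apply Lemma 3.7 to $\theta_m=(1-\delta)\mathbf 1_{E_m}+\delta/M$. We obtain $\theta'\in\Theta$ with $\|\theta'_m-\mathbf 1_{E_m}\|_{L^\infty}\le2\delta$ such that $R_{\theta'}$ is stable, respectively $\varepsilon$-stable. By Lemma 3.6, there are regular systems $E^{(i)}\to\theta'$ weak-$*$. By Lemma 3.5, they have the same stability property for large $i$. Finally,
$$|E^{(i)}_m\triangle E_m|=\int_{E_m}\big(1-\mathbf 1_{E_m^{(i)}}\big)ds+\int_{\Sigma\setminus E_m}\mathbf 1_{E^{(i)}_m}\,ds\ \longrightarrow\ \|\theta'_m-\mathbf 1_{E_m}\|_{L^1}\le2\delta|\Sigma|.\qquad\square$$

*Proof of Theorem 3.3.* It suffices to show that every subsequence has a further subsequence along which the assertion holds with fixed constants. We may thus assume that the indicator functions of $\bigcup_mE_m^{(i)}$ converge weak-$*$ to some $\rho$ with positive essential infimum. Lemma 3.7, applied to $(\rho/M,\dots,\rho/M)$, gives $\theta\in\Theta$ with $\sum_m\theta_m=\rho$ and $R_\theta$ stable.

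Divide $\Sigma$ into finitely many small open pieces whose boundaries have zero area. As $i\to\infty$, the electrodes of $E^{(i)}$ contained in one piece have individual areas tending to zero, and their total area tends to the integral of $\rho$ over the piece. We can therefore sort them into $M$ groups whose areas tend to the integrals of $\theta_1,\dots,\theta_M$ over the piece. The remaining electrodes have total area $o(1)$ and are assigned arbitrarily.

Refining the pieces along a diagonal sequence yields grouped systems $\tilde E^{(i)}\to\theta$ weak-$*$. Lemma 3.5 gives the first inequality.

For the second, let $(u,U)$ solve (8) for $\tilde E^{(i)}$ and currents $J$. Up to an additive constant, $u$ is also the potential for $E^{(i)}$ with the currents
$$\hat J_e=\frac1z\int_e(U_m-u)\,ds\qquad\text{for each electrode }e\text{ in group }m.$$
The Cauchy–Schwarz inequality and Lemma 3.5 give $|\hat J|\le C|J|$, uniformly in $i$ and in the conductivity. Form $\hat I$ with the conductivity $\sigma$ and $\hat J$ with $\tau$. Applying (9) to both systems, we obtain
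$$\big(R_{\tilde E^{(i)}}(\sigma)-R_{\tilde E^{(i)}}(\tau)\big)I\cdot J=\big(R_{E^{(i)}}(\sigma)-R_{E^{(i)}}(\tau)\big)\hat I\cdot\hat J,$$
and the second inequality follows. $\square$
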